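\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\KK}{\mathcal K}
\newcommand{\vp}{\varphi}
\newcommand{\vn}{\widehat\varphi_n}
\newcommand{\fn}{\widehat f_n}
\newcommand{\eps}{\varepsilon}

\title{The likelihood ratio for the mode of a log-concave density:\\ a short proof of the pivotal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doss and Wellner proved that the likelihood ratio statistic for the mode of a log-concave density has a null limit distribution free of nuisance parameters, provided the log-density has strictly negative second derivative at the mode. We give a short proof of their theorem. The statistic is exactly the minimum of a sum of two nonnegative integrals whose coefficients involve only the unconstrained estimator. A deterministic cutoff argument shows that this minimum converges whenever the coefficients converge locally, and their local convergence is known. The proof has no remainder terms, and uses neither uniform rates of convergence nor any asymptotic theory for the mode-constrained estimator. It also applies to flatter modes of any even order.
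\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62G07; secondary 62G10, 62G20.\\
\textbf{Keywords:} mode, likelihood ratio, pivot, log-concave, epi-convergence.

\tableofcontents

\section{Introduction and overview}

Suppose that $X_1,\dots,X_n$ are drawn independently from a log-concave density $f_0$ on $\RR$, and that we wish to test whether a given point $m$ is the mode of $f_0$. Write $\fn=\exp(\vn)$ for the maximum likelihood estimator (MLE) among all log-concave densities, and $\fn^0=\exp(\vn^0)$ for the MLE among those that are maximal at $m$. With $\PP_n$ the empirical measure, the likelihood ratio statistic is
\[
2\log\lambda_n=2n\,\PP_n(\vn-\vn^0).
\]
Our goal is a short proof of the following result, which is Theorem~1.1 of \citet{DWa}.

\begin{theorem}\label{thm:main}
Let $f_0=e^{\vp_0}$ be a log-concave density with mode $m$. Suppose that $\vp_0$ is twice continuously differentiable at $m$, with $\vp_0''(m)<0$. Then
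\[
2\log\lambda_n\to_d\DD,
\]
where $\DD$ is a finite random variable whose distribution does not depend on $f_0$.
\end{theorem}

As in the original proof, the smoothness hypothesis is understood to hold on some neighborhood of $m$. The variable $\DD$ is defined in \eqref{eq:D} below. Its quantiles calibrate the test, and inverting the test gives confidence sets for the mode that need no bandwidth.

Results of this type for monotone functions are due to \citet{BW} and \citet{GJ}, among others. Concavity is harder, because a constraint imposed at $m$ changes the estimator everywhere and no min-max formula describes the change. \citet{DWa} expand $2\log\lambda_n$ into a main term, carried by an $n^{-1/5}$-neighborhood of $m$, and six remainder terms. Besides the local limit theory for $\vn$ of \citet{GJW} and \citet{BRW}, their proof needs:
\begin{description}
\item[(a)] the characterization, local rates and limit process for $\vn^0$, developed in the companion paper \citet{DWb};
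\item[(b)] uniform rates of convergence for both estimators;
\item[(c)] a long analysis of the nonlocal remainders, in which knots of the two estimators are matched with each other.
\end{description}
We know of no other proof. \citet{Doss} leaves the analogous theorem for the value of a concave regression function as a conjecture because of the remainder terms. \citet{DHS} obtain pivotal limits for the mode, but for a different statistic.

The proof below uses none of (a)--(c). We first write $2\log\lambda_n$ exactly as $\inf J_n$, where the functional $J_n$ is built from $\vn$ and its Lagrange multiplier and has nonnegative integrands. Nonnegativity lets us discard everything far from $m$ in a lower bound. For an upper bound we need only one good competitor, and we choose one that \emph{coincides} with $\vn$ far from $m$. Thus the behavior of $\vn^0$ away from the mode never has to be examined.

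Pairing a lower bound with a sequence of competitors is the standard scheme of $\Gamma$-convergence, or epi-convergence; see \citet{DalMaso}, and \citet{Geyer} for its use in constrained estimation. The exact formula is the usual expansion of a convex program about its solution, based here on the characterization of $\vn$ by \citet{DR}. The observation that a finite squared distance must be small on distant windows also plays a role in (c). The main new ingredient is the construction of the competitor.

Section~\ref{sec:limit} recalls the limit theorem for the unconstrained MLE, which is the only asymptotic result about an estimator that we use. Section~\ref{sec:proof} reduces Theorem~\ref{thm:main} to a deterministic proposition, proved in Appendix~\ref{app:proofs} with the help of two standard facts from Appendix~\ref{app:lemmas}. Section~\ref{sec:further} discusses extensions. Appendix~\ref{app:form}, which is not needed for the theorem, recovers the expression for $\DD$ given by Doss and Wellner.

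\subsection{Notation and terminology}

Let $\mathcal C$ be the class of closed proper concave functions $\vp:\RR\to[-\infty,\infty)$, and $\mathcal C_m$ the subclass of those that are maximal at $m$. Following \citet{Silverman}, put
\[
\Psi_n(\vp)=\PP_n\vp-\int e^{\vp(x)}\,dx .
\]
Both classes are closed under adding constants, and the best constant makes $e^\vp$ a density. Hence
\begin{equation}\label{eq:LR}
2\log\lambda_n=2n\inf_{\vp\in\mathcal C_m}\{\Psi_n(\vn)-\Psi_n(\vp)\}.
\end{equation}
For $n\ge2$ the maximizer $\vn$ of $\Psi_n$ over $\mathcal C$ is continuous on $[X_{(1)},X_{(n)}]$, the range of the data, and equals $-\infty$ elsewhere \citep{DR}. The distribution functions of $\PP_n$ and $\fn$ are $\FF_n$ and $\widehat F_n$.

If $\psi$ is finite and concave on an interval, then $\mu_\psi=-\psi''$, taken in the sense of distributions, is a locally finite nonnegative measure on the interior of that interval. For an interval $I$ with $0$ in its interior, let
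\[
\KK(I)=\{\psi:I\to\RR \text{ continuous and concave, with } \psi\le\psi(0)\},\qquad \KK=\KK(\RR).
\]
We write $\|\cdot\|_A$ for the norm of $L^2(A)$ with respect to Lebesgue measure. The letter $C$ denotes absolute constants.

\section{The unconstrained local limit process}\label{sec:limit}

Define the horizontal and vertical scales $h_n$ and $r_n$ by
\begin{equation}\label{eq:scales}
a=\frac{|\vp_0''(m)|}{4!},\qquad h_n=(nf_0(m)a^2)^{-1/5},\qquad r_n=ah_n^2,
\end{equation}
so that $nf_0(m)h_nr_n^2=1$. Let $U_n(y)=\int_{-\infty}^y(\FF_n-\widehat F_n)(x)\,dx$. On the interval $I_n=\{t:X_{(1)}\le m+h_nt\le X_{(n)}\}$ set
\begin{equation}\label{eq:local}
g_n(t)=\frac{\vn(m+h_nt)-\vp_0(m)}{r_n},\qquad S_n(t)=\frac{nr_n}{h_n}\,U_n(m+h_nt).
\end{equation}
In statements about weak convergence, functions on $I_n$ are extended continuously to $\RR$ by constants. Finally, let $W$ be a standard two-sided Brownian motion, and let $Y(t)=\int_0^tW(s)\,ds-t^4$.

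\begin{theorem}[\citealp{GJW}; \citealp{BRW}]\label{thm:BRW}
\leavevmode
\begin{enumerate}
\item[A.] There is an almost surely unique twice continuously differentiable random function $H$ on $\RR$ such that $g=H''$ is concave, $S=Y-H\ge0$, and $\int S\,d\mu_g=0$.
\item[B.] Under the hypotheses of Theorem~\ref{thm:main}, $(g_n,S_n)\to_d(g,S)$ in $C[-K,K]^2$, with the uniform topology, for every $K>0$.
\end{enumerate}
\end{theorem}

Part A is Theorem~2.1 of \citet{GJW} after a change of sign. Part B is contained in Theorem~4.6 of \citet{BRW}, which gives the joint convergence of local processes $\mathbb Y_n^{\rm locmod}$ and $\mathbb H_n^{\rm locmod}$ and their derivatives. In their notation,
\begin{align*}
(\mathbb H_n^{\rm locmod})''(s)&=n^{2/5}\{\vn(m+n^{-1/5}s)-\vp_0(m)\},\\
(\mathbb Y_n^{\rm locmod}-\mathbb H_n^{\rm locmod})(s)&=n^{4/5}U_n(m+n^{-1/5}s)/f_0(m).
\end{align*}
The limit is the pair in Part A with $Y(s)$ replaced by $f_0(m)^{-1/2}\int_0^sW-as^4$. The normalization \eqref{eq:scales}--\eqref{eq:local} removes the two constants by Brownian scaling. (Misprints in the scaling constants of \citet{BRW} are corrected in \citet{DWa}.)

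We need one further property of the limit: almost surely,
\begin{equation}\label{eq:down}
g(t)\to-\infty\quad\text{as }|t|\to\infty .
\end{equation}
If this failed in one direction, the concave function $g$ would be bounded below on that half-line. Then $H$ would be bounded below there by a quadratic, which contradicts $H\le Y$ and $Y(t)\sim-t^4$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{An exact decomposition}

Let $q_n(u)=2(e^{r_nu}-1-r_nu)/r_n^2$. This function is convex, and by Taylor's formula
\begin{equation}\label{eq:q}
u^2e^{-r_n|u|}\le q_n(u)\le u^2e^{r_n|u|}.
\end{equation}
For $\psi\in\KK(I_n)$ define
\begin{equation}\label{eq:Jn}
J_n(\psi)=\int_{I_n}e^{r_ng_n}\,q_n(\psi-g_n)\,dt+2\int S_n\,d\mu_\psi .
\end{equation}

\begin{lemma}\label{lem:identity}
We have $S_n\ge0$ and $\int S_n\,d\mu_{g_n}=0$. If $X_{(1)}<m<X_{(n)}$, then
\[
2\log\lambda_n=\inf_{\psi\in\KK(I_n)}J_n(\psi).
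\]
\end{lemma}

\begin{proof}
Write $[A,B]=[X_{(1)},X_{(n)}]$ and $d\nu=d\FF_n-d\widehat F_n$. Suppose that $\Delta$ is continuous on $[A,B]$ and that $\vn+\eps\Delta$ is concave for small $\eps>0$. Differentiating $\Psi_n(\vn+\eps\Delta)$ at $\eps=0$ gives $\int\Delta\,d\nu\le0$. Take $\Delta(x)=\pm1$, $\pm x$, $\pm\vn(x)$ and $-(y-x)_+$. We find that $\nu$ annihilates $\vn$ and all affine functions, and that $U_n(y)=\int(y-x)_+\,d\nu(x)\ge0$.

A continuous concave function $\vp$ on $[A,B]$ is the sum of its chord and $\int G(\cdot,y)\,d\mu_\vp(y)$, where
\[
G(x,y)=\frac{(y-A)(B-x)}{B-A}-(y-x)_+\ge0
\]
is the Green function of the interval. Since $\int G(x,y)\,d\nu(x)=-U_n(y)$, Fubini's theorem gives
\[
\int\vp\,d\nu=-\int U_n\,d\mu_\vp .
\]
The case $\vp=\vn$ shows that $\int S_n\,d\mu_{g_n}=0$. Now extend $\vp$ by $-\infty$ outside $[A,B]$, and put $v=\vp-\vn$ on $[A,B]$. Then
\begin{equation}\label{eq:exact}
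\begin{split}
\Psi_n(\vn)-\Psi_n(\vp)&=\int_A^B\fn\,(e^v-1-v)\,dx-\int v\,d\nu\\
&=\int_A^B\fn\,(e^v-1-v)\,dx+\int U_n\,d\mu_\vp .
\end{split}
\end{equation}
Only functions of this form matter in \eqref{eq:LR}. Indeed, if $\vp\in\mathcal C_m$ and $\Psi_n(\vp)>-\infty$, then $\vp$ is finite and continuous on $[A,B]$. Resetting it to $-\infty$ elsewhere keeps it in $\mathcal C_m$ and does not decrease $\Psi_n$.

Finally, substitute $\vp(m+h_nt)=\vp_0(m)+r_n\psi(t)$. Because $nf_0(m)h_nr_n^2=1$, the right side of \eqref{eq:exact} equals $J_n(\psi)/(2n)$.
\end{proof}

\subsection{Convergence of the minima}

The formal limit of \eqref{eq:Jn} is
\begin{equation}\label{eq:J}
J(\psi)=\int_\RR(\psi-g)^2\,dt+2\int_\RR S\,d\mu_\psi\ \in[0,\infty],\qquad\psi\in\KK .
\end{equation}
The next proposition is deterministic. In it $r_n,I_n,g_n,S_n,g,S$ are arbitrary objects with the stated properties, and $J_n$ and $J$ are defined from them by \eqref{eq:Jn} and \eqref{eq:J}.

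\begin{proposition}\label{prop:det}
Let $0<r_n\to0$, and let $I_n$ be compact intervals whose endpoints tend to $-\infty$ and $+\infty$. Let $g_n$ and $S_n$ be continuous on $I_n$, with $g_n$ concave, $S_n\ge0$ and $\int S_n\,d\mu_{g_n}=0$. Suppose that $g_n\to g$ and $S_n\to S$ locally uniformly on $\RR$, and that $g$ satisfies \eqref{eq:down}. Then $J$ has a unique minimizer $g^0$ over $\KK$, and
\[
\inf_{\KK(I_n)}J_n\to J(g^0)<\infty .
\]
Moreover, if $\psi_n\in\KK(I_n)$ and $J_n(\psi_n)-\inf J_n\to0$, then $\psi_n\to g^0$ locally uniformly.
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. Its main step turns a given $\psi\in\KK$ into a concave function that equals $g_n$ far from the origin. Multiplying $\psi-g_n$ by a cutoff function would destroy concavity, so we multiply its second derivative by the cutoff and integrate twice from infinity. If the cutoff acts on $[T,2T]$, the two procedures differ on $[0,2T]$ by at most $CT^{-1/2}\|\psi-g_n\|_{[T,2T]}$, and this difference is negligible in $L^2[0,2T]$.

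\subsection{Proof completion}

Consider $Z_n=(g_n,S_n,\min I_n,\max I_n)$ as a random element of the Polish space $C(\RR)^2\times[-\infty,\infty]^2$, where $C(\RR)$ has the topology of locally uniform convergence. Since $m$ is interior to the support of $f_0$, Theorem~\ref{thm:BRW} gives $Z_n\to_dZ=(g,S,-\infty,\infty)$.

Write $\Phi_n(Z_n)=\inf J_n$, with the value $0$ if the origin is not interior to $I_n$, and $\Phi(Z)=\inf J$. By Lemma~\ref{lem:identity}, $2\log\lambda_n=\Phi_n(Z_n)$ with probability tending to one. By the same lemma and Proposition~\ref{prop:det}, $\Phi_n(z_n)\to\Phi(z)$ whenever possible values $z_n$ of $Z_n$ converge, along the full sequence or a subsequence, to a value $z$ of $Z$ that satisfies \eqref{eq:down}. This is the hypothesis of the extended continuous mapping theorem \citep[Theorem~1.11.1]{VW}, whose conclusion is $\Phi_n(Z_n)\to_d\Phi(Z)$. Therefore
\begin{equation}\label{eq:D}
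2\log\lambda_n\to_d\DD:=\min_{\psi\in\KK}\Big\{\int_\RR(\psi-H'')^2\,dt+2\int_\RR(Y-H)\,d\mu_\psi\Big\}.
\end{equation}
The right side is almost surely finite and is a function of $W$ alone. This proves Theorem~\ref{thm:main}.\qed

\begin{remark}
The rescaled constrained MLE $g_n^0(t)=\{\vn^0(m+h_nt)-\vp_0(m)\}/r_n$ minimizes $J_n$. The last assertion of Proposition~\ref{prop:det} and the same argument thus give $(g_n,g_n^0)\to_d(g,g^0)$ in $C(\RR)^2$. So the joint local limit at the mode, an input to the original proof, is a by-product here. Appendix~\ref{app:form} shows that $\DD=\int\{g^2-(g^0)^2\}\,dt$, which is the form given by \citet{DWa}.
\end{remark}

\section{Further problems and potential developments}\label{sec:further}

\subsection{Flatter modes}

Let $k\ge4$ be even. Suppose that $\vp_0$ is $k$ times continuously differentiable near $m$, with $\vp_0^{(j)}(m)=0$ for $1\le j<k$ and $\vp_0^{(k)}(m)<0$. Theorem~4.6 of \citet{BRW} covers this case too. It gives Theorem~\ref{thm:BRW} with $Y(t)=\int_0^tW-t^{k+2}$ and
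\[
a=\frac{|\vp_0^{(k)}(m)|}{(k+2)!},\qquad h_n=(nf_0(m)a^2)^{-1/(2k+1)},\qquad r_n=ah_n^k .
\]
Both \eqref{eq:down} and the relation $nf_0(m)h_nr_n^2=1$ still hold, so Section~\ref{sec:proof} applies unchanged. Hence $2\log\lambda_n$ converges in distribution to the variable \eqref{eq:D} formed from this $Y$, whose law depends only on $k$. The existence of such a limit was conjectured in Section~6.2 of \citet{DWa}.

\subsection{Other constraints}

The cutoff in Appendix~\ref{app:upper} makes no use of the mode constraint, which matters there only when the two half-lines are joined. The method may therefore be useful for other local constraints, such as the value constraint of \citet{Doss}. We have not carried this out.

\appendix

\section{Proof of Proposition~\ref{prop:det}}\label{app:proofs}

\subsection{The lower bound}\label{app:lower}

Let $\psi_n\in\KK(I_n)$, and suppose that $J_n(\psi_n)$ is bounded along a subsequence. We show that, along a further subsequence, $\psi_n$ converges locally uniformly to some $\psi\in\KK$ with
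\begin{equation}\label{eq:lower}
J(\psi)\le\liminf J_n(\psi_n).
\end{equation}
When $r_n\le1$ we have $q_n(0)=0$ and $q_n(\pm1)\ge1/e$, so convexity gives $|u|\le1+e\,q_n(u)$ for all $u$. Both integrands in \eqref{eq:Jn} are nonnegative, so $\int_{-K}^K|\psi_n|$ stays bounded for each $K$. By Lemma~\ref{lem:concave}(a), a subsequence converges locally uniformly, and its limit $\psi$ lies in $\KK$. Now discard the parts of both integrals in \eqref{eq:Jn} outside $(-K,K)$. By \eqref{eq:q} and Lemma~\ref{lem:concave}(b),
\[
\liminf J_n(\psi_n)\ge\int_{-K}^K(\psi-g)^2\,dt+2\int_{(-K,K)}S\,d\mu_\psi .
\]
Letting $K\to\infty$ gives \eqref{eq:lower}.

\subsection{The upper bound}\label{app:upper}

Fix $\psi\in\KK$ with $J(\psi)<\infty$. For large $n$ we construct $\psi_n\in\KK(I_n)$ such that
\begin{equation}\label{eq:upper}
\limsup J_n(\psi_n)\le J(\psi).
\end{equation}
Let $T_n\to\infty$ so slowly that $N_n=[-2T_n,2T_n]$ lies in the interior of $I_n$ and
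\begin{equation}\label{eq:slow}
\|g_n-g\|_{N_n}\to0,\qquad\int_{N_n}|S_n-S|\,d\mu_\psi\to0,\qquad r_n\sup_{N_n}(|g_n|+|\psi|)\to0 .
\end{equation}
This is possible because each statement holds when $T_n$ is constant. Put $u_n=\psi-g_n$. Since $\psi-g\in L^2(\RR)$,
\[
\eps_n:=\|u_n\|_{\{T_n\le|t|\le2T_n\}}\to0 .
\]

\medskip\noindent\textbf{Step 1, Cutting off the second derivative.}
Fix a smooth function $\chi:\RR\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$, and let $\chi_n(t)=\chi(t/T_n)$. Define two functions on $I_n$ by
\begin{equation}\label{eq:cut}
\psi_n^\pm=g_n+\chi_nu_n+R_n^\pm,\qquad
R_n^\pm(t)=\int_t^{\pm2T_n}\{2\chi_n'(s)+(s-t)\chi_n''(s)\}\,u_n(s)\,ds .
\end{equation}
Differentiating twice gives $(R_n^\pm)''=-2\chi_n'u_n'-\chi_n''u_n$. Hence $(\chi_nu_n+R_n^\pm)''=\chi_nu_n''$, that is,
\begin{equation}\label{eq:mix}
-(\psi_n^\pm)''=\chi_n\,\mu_\psi+(1-\chi_n)\,\mu_{g_n}\ge0 .
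\end{equation}
So $\psi_n^+$ and $\psi_n^-$ are concave.

We have $R_n^\pm(t)=0$ for $\pm t\ge2T_n$. For $t\in N_n$, the expression in braces in \eqref{eq:cut} is at most $C/T_n$ in absolute value, and it vanishes unless $T_n\le|s|\le2T_n$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:eta}
\sup_{N_n}|R_n^\pm|\le\eta_n:=C\eps_nT_n^{-1/2}.
\end{equation}
In particular, $|\psi_n^\pm-\psi|\le\eta_n$ on $[-T_n,T_n]$.

\medskip\noindent\textbf{Step 2, Joining the two halves.}
Let $c_n=\psi(0)-\eta_n$, so that $c_n\le\psi_n^\pm(0)$, and define
\[
\psi_n(t)=\begin{cases}\min\{\psi_n^-(t),c_n\},&t\le0,\\ \min\{\psi_n^+(t),c_n\},&t\ge0.\end{cases}
\]
This function is continuous, is concave on each side of $0$, and attains its maximum $c_n$ at $0$. Hence $\psi_n\in\KK(I_n)$.

By \eqref{eq:down} and $\psi-g\in L^2(\RR)$, there is a $b>0$ with $\psi(\pm b)<\psi(0)$. For large $n$ we have $T_n>b$ and $\psi_n^\pm(\pm b)<c_n\le\psi_n^\pm(0)$. By concavity, the truncation is then inactive beyond $\pm b$:
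\begin{equation}\label{eq:inactive}
\psi_n(t)=\psi_n^\pm(t)\qquad\text{for }\pm t\ge b .
\end{equation}
On $[-b,b]$ we still have $|\psi_n-\psi|\le\eta_n$, because $c_n\ge\psi-\eta_n$. With \eqref{eq:eta}, this gives
\begin{equation}\label{eq:close}
|\psi_n-g_n-\chi_nu_n|\le\eta_n1_{N_n}\qquad\text{on }I_n .
\end{equation}
Thus $\psi_n=g_n$ outside $N_n$, and $\psi_n\to\psi$ locally uniformly.

\medskip\noindent\textbf{Step 3, The value of $J_n$.}
By \eqref{eq:close} and \eqref{eq:slow},
\[
\|\psi_n-g_n\|_{I_n}\le\|u_n\|_{N_n}+2T_n^{1/2}\eta_n\le\|\psi-g\|_\RR+o(1),
\]
and $r_n(|g_n|+|\psi_n-g_n|)\to0$ uniformly on $N_n$. So, by \eqref{eq:q}, the first term of $J_n(\psi_n)$ is at most $\|\psi-g\|_\RR^2+o(1)$.

For the second term, Lemma~\ref{lem:concave}(b) gives
\[
\limsup\int_{[-b,b]}S_n\,d\mu_{\psi_n}\le\int_{[-b,b]}S\,d\mu_\psi .
\]
Outside $[-b,b]$ we use \eqref{eq:inactive}, \eqref{eq:mix}, the hypothesis $\int S_n\,d\mu_{g_n}=0$, and \eqref{eq:slow}:
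\[
\int_{|t|>b}S_n\,d\mu_{\psi_n}=\int_{|t|>b}\chi_nS_n\,d\mu_\psi\le\int_{|t|>b}S\,d\mu_\psi+o(1).
\]
These three bounds prove \eqref{eq:upper}.

\subsection{Concluding arguments}

Lemma~\ref{lem:concave}(b) shows that $\int S\,d\mu_g=0$. The function $\min\{g,g(0)\}$ belongs to $\KK$, and by \eqref{eq:down} it equals $g$ outside a compact set. Hence $\inf J<\infty$.

Take any $\psi_n\in\KK(I_n)$ with $J_n(\psi_n)-\inf J_n\to0$. By \eqref{eq:upper}, $\limsup J_n(\psi_n)\le\inf J$. By \eqref{eq:lower}, every subsequence then has a further subsequence along which $\psi_n$ converges to a minimizer of $J$ and $J_n(\psi_n)\to\inf J$. The minimizer is unique, since $\KK$ is convex and $J$ is strictly convex where it is finite. Both convergences therefore hold along the whole sequence.\qed

\section{The form of the limit}\label{app:form}

This appendix is not used in the proof of Theorem~\ref{thm:main}. Here $g$ and $S$ are as in Theorem~\ref{thm:BRW}, and $g^0$ is the minimizer of $J$.

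\begin{proposition}
Almost surely $\DD=\int_\RR\{g^2-(g^0)^2\}\,dt$, and the integral converges absolutely.
\end{proposition}

\begin{proof}
The formula is the first-order condition for $J$ in the direction $g^0$. To justify it we show that $u=g^0-g$ decays quickly. Steps 1--3 are written for the right half-line; the left is symmetric.

\medskip\noindent\textbf{Step 1, Growth of $g$ and $g^0$.}
Since $S\ge0$ is continuously differentiable, $H=Y$ and $H'=Y'$ on $\{S=0\}$. On each component of $\{S>0\}$ the function $H$ is a cubic, so $H\le Y$ forces the component to be bounded. We use a midpoint argument as in \citet{GJW}. At the midpoint $t$ of a component $(b,c)\subset(0,\infty)$,
\[
H(t)=\tfrac12\{Y(b)+Y(c)\}+\tfrac18(c-b)\{Y'(b)-Y'(c)\},
\]
and so $0<S(t)\le-(c-b)^4/16+(c-b)\max_{[0,c]}|W|$. Since $W(t)=o(t)$, it follows that $c-b=o(c)$ as $c\to\infty$.

The function $H'$ is eventually monotone and equals $W(t)-4t^3$ on $\{S=0\}$, so $H'(t)\sim-4t^3$. By the monotone density theorem, such a relation may be differentiated when the derivative is eventually monotone. Thus $g(t)\sim-12t^2$ and $g'(t)\sim-24t$. The same holds for $g^0$, because it is concave and every distant unit interval contains a point where $|u|\le1$. In particular, for fixed $0<\alpha<\beta$, the masses that $\mu_g$ and $\mu_{g^0}$ give to $(\alpha T,\beta T)$ tend to infinity with $T$.

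\medskip\noindent\textbf{Step 2, A local cutoff.}
Let $v$ be a difference of finite concave functions, let $T,L>0$, and put $N=\|v\|_{[T,T+L]}$ and $\zeta(t)=\chi(1+(t-T)_+/L)$. Let $p_1$ and $p_2$ be probability measures on $(T+L,T+2L)$ and $(T+3L,T+4L)$. We claim that there is a function $\tilde v$, equal to $v$ on $(-\infty,T]$ and to $0$ on $[T+4L,\infty)$, such that
\begin{equation}\label{eq:localcut}
\tilde v''=\zeta v''+c_1p_1+c_2p_2,\qquad|c_i|\le CL^{-3/2}N,\qquad\|\tilde v\|_{[T,\infty)}\le CN .
\end{equation}
As in \eqref{eq:cut}, the function
\[
w(t)=\zeta(t)v(t)+\int_t^T\{2\zeta'(s)+(s-t)\zeta''(s)\}v(s)\,ds
\]
satisfies $w''=\zeta v''$. It equals $v$ on $(-\infty,T]$, and $|w-\zeta v|\le CL^{-1/2}N$ on $[T,T+4L]$. For $t\ge T+L$ it has the form $\alpha+\beta(t-T)$, with $|\alpha|+L|\beta|\le CL^{-1/2}N$. Let $T+s_i$ be the mean of $p_i$, and solve $c_1+c_2=-\beta$ and $c_1s_1+c_2s_2=\alpha$. Since $s_2-s_1\ge L$ and $0<s_i\le4L$, the function $\tilde v(t)=w(t)+\sum_ic_i\int(t-s)_+\,dp_i(s)$ has the claimed properties.

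\medskip\noindent\textbf{Step 3, Decay.}
We use the hole-filling device of \citet{Widman}. Let
\[
E(T)=\int_T^\infty u^2\,dt+2\int_{(T,\infty)}S\,d\mu_{g^0}.
\]
Fix $\theta>0$. Apply Step 2 with $v=u$ and $L=\theta T$, taking the $p_i$ to be normalized restrictions of $\mu_g$. Then $c_i\to0$ as $T\to\infty$. By Step 1, for large $T$,
\[
-(g+\tilde u)''=\zeta\mu_{g^0}+(1-\zeta)\mu_g-c_1p_1-c_2p_2\ge0 .
\]
The function $g+\tilde u$ agrees with $g^0$ on $(-\infty,T]$, so it belongs to $\KK$. Since $S=0$ almost everywhere for $\mu_g$, the inequality $J(g^0)\le J(g+\tilde u)$ and \eqref{eq:localcut} give
\[
E(T)\le M\{E(T)-E((1+\theta)T)\}
\]
for large $T$, with an absolute constant $M>1$. Thus $E((1+\theta)T)\le(1-1/M)E(T)$. As $\theta$ is arbitrary, $E(T)=O(T^{-p})$ for every $p$. In particular $(1+t^2)u(t)$ is integrable, and hence so are $ug^0$ and $g^2-(g^0)^2$.

\medskip\noindent\textbf{Step 4, The first-order condition.}
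Apply Step 2 on both half-lines with $v=g^0$ and $L=T$, now taking the $p_i$ from $\mu_{g^0}$. Here $N=O(T^{5/2})$. We obtain a compactly supported function $\Delta_T$ that equals $g^0$ on $[-T,T]$ and has $\|\Delta_T\|_{\{|t|>T\}}=O(T^{5/2})$. Also $-\Delta_T''=\rho_T\,\mu_{g^0}$, where $\rho_T=1$ on $[-T,T]$ and $\sup|\rho_T|=O(T)$. So $g^0+\eps\Delta_T\in\KK$ for small $|\eps|$, and differentiating $J$ at $\eps=0$ gives
\[
\int u\,\Delta_T\,dt+\int S\rho_T\,d\mu_{g^0}=0 .
\]
By Step 3, the contributions of $\{|t|>T\}$ vanish as $T\to\infty$. Hence $\int S\,d\mu_{g^0}=-\int ug^0\,dt$, and
\[
\DD=J(g^0)=\int(u^2-2ug^0)\,dt=\int\{g^2-(g^0)^2\}\,dt.\qedhere
\]
\end{proof}

\section{A lemma on concave functions}\label{app:lemmas}

The following facts are standard. We include their proofs for completeness.

\begin{lemma}\label{lem:concave}
Let $\psi_n$ be finite concave functions on intervals whose endpoints tend to $-\infty$ and $+\infty$.
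\begin{enumerate}
\item[(a)] If $\limsup\int_{-K}^K|\psi_n|\,dt<\infty$ for every $K$, then a subsequence converges locally uniformly to a finite concave function.
\item[(b)] Suppose that $\psi_n\to\psi$ and $S_n\to S$ locally uniformly, where the $S_n$ are continuous and nonnegative. Then, for every $K>0$,
\[
\liminf\int_{(-K,K)}S_n\,d\mu_{\psi_n}\ge\int_{(-K,K)}S\,d\mu_\psi,\qquad
\limsup\int_{[-K,K]}S_n\,d\mu_{\psi_n}\le\int_{[-K,K]}S\,d\mu_\psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Concavity gives $2\psi_n(t)\ge\int_{t-1}^{t+1}\psi_n$ and $\psi_n(t)+\psi_n(t+1)\le2\int_t^{t+1}\psi_n$. The first inequality bounds the $\psi_n$ from below on compact sets, and the second then bounds them from above. Locally uniformly bounded concave functions are locally uniformly Lipschitz, so the Arzel\`a--Ascoli theorem applies.

(b) For smooth $\xi$ with compact support, $\int\xi\,d\mu_{\psi_n}=-\int\xi''\psi_n\,dt\to\int\xi\,d\mu_\psi$. The measures are nonnegative, so they have locally bounded masses and converge vaguely. Hence $S_n\,d\mu_{\psi_n}\to S\,d\mu_\psi$ vaguely, and the two inequalities follow from the portmanteau theorem.
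\end{proof}

\end{document}
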